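\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{hauptlemma}{Hauptlemma}
\newtheorem*{TW}{Thompson--Wielandt theorem}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title[The Weiss Conjecture for affine type]{An elementary proof of the Weiss Conjecture for locally primitive graphs of affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a vertex-transitive group of automorphisms of a connected graph. Suppose that the stabiliser of a vertex is finite and induces a primitive group of affine type on the neighbours of that vertex. Spiga deduced from the Local $C(G,T)$ Theorem that only the identity of $G$ fixes a ball of radius $4$ point-wise, which proves a conjecture of Weiss for these graphs. We give a short elementary proof of his theorem, with the same bounds. Apart from textbook facts, we quote only the Thompson--Wielandt theorem.
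\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a connected simple graph and let $G\leq\Aut(\Gamma)$. For a vertex $v$, write $\Gamma(v)$ for its set of neighbours, $G_v^{\Gamma(v)}$ for the group that the stabiliser $G_v$ induces on this set, and $G_v^{[n]}$ for the subgroup fixing every vertex at distance at most $n$ from $v$. For an arc $(u,v)$, put $G_{uv}=G_u\cap G_v$ and $G_{uv}^{[n]}=G_u^{[n]}\cap G_v^{[n]}$.

The Weiss Conjecture~\cite{WeissConj} asserts that, if $G$ is vertex-transitive, $G_v$ is finite and $G_v^{\Gamma(v)}$ is primitive, then $|G_v|$ is bounded in terms of the valency. We are concerned with the case where $G_v^{\Gamma(v)}$ is of \emph{affine type}, that is, has an abelian regular normal subgroup. The valency is then a power of a prime $r$. Weiss~\cite{Weiss} used failure of factorisation to show that $G_{uv}^{[1]}=1$ when $r\geq5$, and Giudici and Morgan~\cite{GM} extended his analysis to a class of semiprimitive groups. The primes $2$ and $3$ were settled by Spiga~\cite{Spiga}, who credits the ideas to Stellmacher. For other cases of the conjecture, see the references in~\cite{Spiga} and the later paper~\cite{Trofimov}.

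\begin{theorem}[Spiga]\label{thm}
Let $\Gamma$ be a connected graph, let $G\leq\Aut(\Gamma)$ be vertex-transitive and let $(u,v)$ be an arc. Suppose that $G_v$ is finite and that $G_v^{\Gamma(v)}$ is primitive of affine type and of degree $r^\ell$, with $r$ prime. Then
\[
G_{uv}^{[1]}=1\ \text{ if } r\geq5,\qquad G_{uv}^{[2]}=1\ \text{ if } r=3,\qquad G_{uv}^{[3]}=1\ \text{ if } r=2.
\]
In every case $G_v^{[4]}=1$.
\end{theorem}

In~\cite{Spiga}, the finiteness of $G_v$ is a standing assumption, and ``containing an abelian regular subgroup'' is used to mean affine type. We have spelled out both conventions because both are needed, as the cubic tree and the incidence graph of the projective plane of order $4$ show.

The proof in~\cite{Spiga} obtains the structure of $G_v$ from the Local $C(G,T)$ Theorem of Bundy, Hebbinghaus and Stellmacher~\cite{CGT}, itself the subject of a long paper. We use neither that theorem nor any other pushing-up or factorisation theorem. We attach to each vertex $v$ an abelian minimal normal subgroup $Z_v$ of $G_v$, and we carry elementary abelian subgroups of largest order along one suitably chosen walk. This shows that, if $Z_x$ and $Z_y$ are a closest non-commuting pair on the walk, then the centraliser of $[Z_x,Z_y]$ is transitive on the neighbours of every vertex between $x$ and $y$. By connectivity there is at most one such vertex. Squaring a commutator then shows that there is none when $r=3$, and the theorem follows.

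\subsection*{Acknowledgements}
The initial reduction follows~\cite{Weiss,GM,Spiga}, and the argument in Section~\ref{sec:proof} is the one used in~\cite{Spiga}. Lemma~\ref{linear} is a form of Glauberman's theorem on failure of factorisation~\cite{Glauberman}, \cite[\S9.3]{KS}; we include a proof. The replacement in Lemma~\ref{replace} goes back to Thompson. Looking at a closest non-commuting pair, and moving along a path, are ideas of the amalgam method~\cite{Goldschmidt,Stellmacher}, \cite[\S10.3]{KS}. The end of Lemma~\ref{two} adapts a classical computation for cubic graphs. What is new, to our knowledge, is Lemma~\ref{carry} and its use in place of the Local $C(G,T)$ Theorem.

\section{Preliminaries}

We use two textbook facts on coprime action~\cite[Chapter~8]{KS}. Let $p\neq r$ be primes. If an $r$-group $R$ acts on an abelian $p$-group $V$, then $V=[V,R]\times\C_V(R)$. If an elementary abelian $p$-group $A\neq1$ acts on $R$, then $R$ is generated by the subgroups $\C_R(B)$ with $|A:B|=p$. A \emph{transvection} of a vector space over $\mathbb F_p$ is a linear map of order $p$ that centralises a hyperplane.

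\begin{lemma}\label{linear}
Let $p\neq r$ be primes and let $V$ be a finite $\mathbb F_p$-vector space. Let $R\leq\GL(V)$ be an $r$-group, and let $P\leq\GL(V)$ be a $p$-group normalising $R$ with $\C_P(R)=1$.
\begin{enumerate}
\item[(a)] If $A\leq P$ is elementary abelian, then $|V:\C_V(A)|\geq|A|$. If equality holds, then $A$ is generated by transvections.
\item[(b)] Let $X_1,\ldots,X_k$ be the subgroups of $P$ generated by a single transvection, and suppose that $k\geq1$. Put $E_i=\langle X_i^g\mid g\in R\rangle$ and $W_i=[V,E_i]$. Then $\{p,r\}=\{2,3\}$, $\dim W_i=2$, $V=W_i\oplus\C_V(E_i)$, and $E_i$ acts on $W_i$ as $\SL(W_i)$. Moreover, $E_j$ centralises $W_i$ for $j\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $|A|$ and may assume that $A\neq1$. Let $\mathcal B$ be the set of subgroups $B$ of index $p$ in $A$ with $\C_V(B)>\C_V(A)$. If $B$ has index $p$ and $B\notin\mathcal B$, then $F=[\C_R(B),A]$ centralises $\C_V(B)=\C_V(A)$. The $p$-group $B$ then has no non-zero fixed vector in $[V,F]$, so $F=1$. Hence an element of $A$ lying in every member of $\mathcal B$ centralises $\C_R(B)$ for all $B$ of index $p$. It therefore centralises $R$, and is trivial.

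In particular $\mathcal B\neq\emptyset$, and for $B\in\mathcal B$ we have
\[
|V:\C_V(A)|\geq p\,|V:\C_V(B)|\geq p\,|B|=|A|.
\]
Suppose that equality holds. If $|A|=p$, we are done. Otherwise $\mathcal B$ has at least two members. They generate $A$, and by induction each is generated by transvections.

(b) Let $X=X_i$. The $R$-conjugates of $X$ are the Sylow $p$-subgroups of $RX$, and there is more than one because $[R,X]\neq1$. If $Y$ and $Y'$ are two different ones, then
\begin{equation}\label{eq:line}
Y'\text{ does not centralise the line }[V,Y].
\end{equation}
Otherwise $\langle Y,Y'\rangle$ would centralise each factor of $0\leq[V,Y]\leq[V,Y]+[V,Y']\leq V$, and would be a $p$-group.

Fix a conjugate $Y\neq X$, and put $E=\langle X,Y\rangle$ and $W=[V,X]+[V,Y]$. By~\eqref{eq:line}, $\dim W=2$, and $X$ and $Y$ act on $W$ as the upper and lower unitriangular groups. Since $\C_V(E)$ has codimension at most $2$, we get $V=W\oplus\C_V(E)$ and $E\cong\SL(W)$. As $E\leq RX$, the number $p^2-1$ is a power of $r$, which forces $\{p,r\}=\{2,3\}$. Any $R$-conjugate $Y'$ of $X$ centralises a hyperplane, and hence a line of $W$. This line is $[V,X^g]$ for some $g\in E$, so $Y'=X^g\leq E$ by~\eqref{eq:line}. Thus $E=E_i$ and $W=W_i$.

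The group $E_j\cap R$ is cyclic of order $3$ or quaternion of order $8$, and is irreducible on $W_j$. So $W_j$ is an irreducible $R$-submodule and $\C_V(E_j\cap R)=\C_V(E_j)$. If $U$ is an $R$-submodule with $U\cap W_j=0$, then $[U,E_j\cap R]=0$, and so $E_j$ centralises $U$. When $W_i\neq W_j$, this shows that $E_j$ centralises $W_i$. When $W_i=W_j$, it shows that $E_j$ centralises $\C_V(E_i)$; then $E_i=E_j$ and $X_i=E_i\cap P=X_j$.
\end{proof}

From now on $\Gamma$, $G$ and $r$ are as in Theorem~\ref{thm}. The group $G$ is transitive on arcs, so a statement proved for one arc holds for all. By primitivity, a normal subgroup of $G_v$ either lies in $G_v^{[1]}$ or is transitive on $\Gamma(v)$.

\begin{hauptlemma}
Let $(u,v)$ be an arc and let $N\leq G_{uv}$. If $\mathbf N_{G_w}(N)$ is transitive on $\Gamma(w)$ for both $w=u$ and $w=v$, then $N=1$.
\end{hauptlemma}

\begin{proof}
The orbit of $\{u,v\}$ under $\mathbf N_G(N)$ contains, with each edge, all edges meeting it. By connectivity it contains every edge, so $N$ fixes every vertex.
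\end{proof}

We need only the following part of a classical result; see~\cite{vanBon}.

\begin{TW}
If $G$ is vertex-transitive on the connected graph $\Gamma$, $G_v$ is finite and $G_v^{\Gamma(v)}$ is primitive, then $G_{uv}^{[1]}$ has prime power order.
\end{TW}

\begin{hypothesis}\label{hyp}
For the rest of this section, $G_{uv}^{[1]}$ is a non-trivial $p$-group, with $p$ prime. For each vertex $v$ we put
\[
Q_v=\mathbf O_p(G_v^{[1]}),\qquad L_v=\langle Q_w\mid w\in\Gamma(v)\rangle.
\]
\end{hypothesis}

For an arc $(u,v)$, the groups $G_{uv}^{[1]}$, $Q_u$ and $G_v^{[1]}$ are normal in $G_{uv}$. Hence
\begin{equation}\label{eq:basic}
1\neq G_{uv}^{[1]}\leq Q_u\cap Q_v,\qquad [Q_u,G_v^{[1]}]\leq Q_u\cap G_v^{[1]}\leq Q_v.
\end{equation}

\begin{lemma}\label{setup}
The group $L_v$ is transitive on $\Gamma(v)$, $p\neq r$, and $G_v/Q_v$ has a normal $r$-subgroup $R$ that is transitive on $\Gamma(v)$. Moreover, $G_v$ has a minimal normal subgroup $Z_v\leq\Z(Q_v)$ with $\C_{G_v}(Z_v)\leq G_v^{[1]}$.
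\end{lemma}

\begin{proof}
Let $u\in\Gamma(v)$. If $Q_u\leq G_v^{[1]}$, then $Q_u=Q_v$ by~\eqref{eq:basic}, contrary to the Hauptlemma. So $L_v$ is transitive but not regular on $\Gamma(v)$, and the group it induces contains the socle of $G_v^{\Gamma(v)}$. By~\eqref{eq:basic}, the kernel of $L=L_vQ_v/Q_v$ on $\Gamma(v)$ is central in $L$. Hence the preimage in $L$ of the socle is nilpotent. Its Sylow $r$-subgroup $R$ is normal in $G_v/Q_v$ and transitive on $\Gamma(v)$, and so $L=R(Q_uQ_v/Q_v)$. A normal $r$-subgroup of a primitive group is trivial or regular, so $L$ is not an $r$-group. Thus $p\neq r$.

The normal subgroup $G_{uv}^{[1]}$ of the $p$-group $Q_uQ_v$ meets its centre, so $\Z(Q_u)\cap\Z(Q_v)\neq1$. By the Hauptlemma, $\C_{G_v}(\Z(Q_v))$ is not transitive on $\Gamma(v)$, and therefore $[\Z(Q_v),R]\neq1$. Let $Z_v$ be a minimal normal subgroup of $G_v$ inside $[\Z(Q_v),R]$, and put $C=\C_{G_v}(Z_v)$. By coprime action, $R$ does not centralise $Z_v$. If $C\nleq G_v^{[1]}$, then $G_v=CG_{uv}$, so $Q_uC/C$ is a normal $p$-subgroup of the irreducible group $G_v/C\leq\GL(Z_v)$. Then $Q_u\leq C$, so $L_v\leq C$ and $R$ centralises $Z_v$, a contradiction.
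\end{proof}

We choose these subgroups so that $Z_{v^g}=Z_v^g$ for all $g\in G$. For every arc $(u,v)$, Lemma~\ref{setup} and~\eqref{eq:basic} give
\begin{equation}\label{eq:kernel}
\C_{Q_u}(Z_v)=Q_u\cap G_v^{[1]}=Q_u\cap Q_v.
\end{equation}
We use a bar for images in $\GL(Z_v)$. By Lemma~\ref{setup}, $\overline{G_v}$ acts on $\Gamma(v)$. An element of $\overline{Q_u}$ that centralises $\overline R$ fixes $u$ and hence all of $\Gamma(v)$, so it is trivial by~\eqref{eq:kernel}. Thus Lemma~\ref{linear} applies to $Z_v$, $\overline R$ and $\overline{Q_u}$.

Let $\A_v$ be the set of elementary abelian subgroups of $Q_v$ of largest order, and let $J_v=\langle A\mid A\in\A_v\rangle$. This largest order is the same for all $v$.

\begin{lemma}\label{replace}
Let $(u,v)$ be an arc and let $A\in\A_u$. Then $(A\cap Q_v)Z_v\in\A_v$, $\C_{Z_v}(A)\leq A$, and $\overline A$ is generated by transvections.
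\end{lemma}

\begin{proof}
The subgroup $A^*=(A\cap Q_v)Z_v$ of $Q_v$ is elementary abelian. By Lemma~\ref{linear}(a) and~\eqref{eq:kernel},
\[
|A|\geq|A^*|=|A\cap Q_v|\,|Z_v:Z_v\cap A|\geq|A\cap Q_v|\,|Z_v:\C_{Z_v}(A)|\geq|A\cap Q_v|\,|\overline A|=|A|.
\]
So equality holds throughout, which gives all three assertions.
\end{proof}

For $u\in\Gamma(v)$, let $S_v(u)$ be the group generated by the transvections in $\overline{Q_u}$.

\begin{lemma}\label{structure}
We have $\{p,r\}=\{2,3\}$ and $Z_v=W_1\times\cdots\times W_k$, where the \emph{factors} $W_i$ have order $p^2$ and $K_v=\SL(W_1)\times\cdots\times\SL(W_k)$ is a normal subgroup of $\overline{G_v}$. The following hold for $u\in\Gamma(v)$.
\begin{enumerate}
\item[(a)] $G_{uv}$ permutes the factors of $Z_v$ transitively.
\item[(b)] The map $w\mapsto S_v(w)$ is a $G_v$-equivariant bijection from $\Gamma(v)$ to the set of Sylow $p$-subgroups of $K_v$. In particular, $K_v$ is transitive on $\Gamma(v)$.
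\item[(c)] A proper subgroup of $S_v(u)$ generated by transvections centralises a factor of $Z_v$. If it is also $G_{uv}$-invariant, then it is trivial.
\item[(d)] $\overline{J_u}=S_v(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J_u\leq Q_v$, then $J_u=J_v$, contrary to the Hauptlemma. So $\overline{J_u}\neq1$, and this group is generated by transvections by Lemma~\ref{replace}. Apply Lemma~\ref{linear}(b), and keep its notation. The sum of the $W_i$ is direct, since $E_i$ fixes no non-zero vector of $W_i$ and centralises the other $W_j$. The group $\overline R$ normalises each $E_i$ and $W_i$, the group $G_{uv}$ permutes them, and $\overline{G_v}=\overline R\,\overline{G_{uv}}$. By the minimality of $Z_v$, the $W_i$ form a single $G_{uv}$-orbit and generate $Z_v$. This gives the first sentence and~(a), with $K_v=E_1\times\cdots\times E_k$.

Now $S_v(u)=X_1\times\cdots\times X_k$ is a Sylow $p$-subgroup of $K_v$. The map in~(b) is equivariant, and is onto by Sylow's theorem. It is not constant, so it is injective by primitivity. A subgroup of $S_v(u)$ generated by transvections is a product of some of the $X_i$. Together with~(a), this gives~(c), and~(d) follows.
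\end{proof}

Call $u,w\in\Gamma(v)$ \emph{opposite at $v$} if $S_v(u)$ and $S_v(w)$ meet each $\SL(W_i)$ in different subgroups. In that case
\begin{equation}\label{eq:opp}
\langle S_v(u),S_v(w)\rangle=K_v,\text{ which is transitive on }\Gamma(v).
\end{equation}
By Lemma~\ref{structure}(b), every neighbour of $v$ has an opposite. So we can fix a walk $(v_i)_{i\in\mathbb Z}$ in which $v_{i-1}$ and $v_{i+1}$ are opposite at $v_i$ for all $i$. We abbreviate $Q_{v_i}$, $Z_{v_i}$, $\A_{v_i}$, $J_{v_i}$, $S_{v_i}(v_j)$ to $Q_i$, $Z_i$, $\A_i$, $J_i$, $S_i(j)$. Applying~\eqref{eq:kernel} one step at a time, we see that
\begin{equation}\label{eq:commute}
\text{if $Z_m,\ldots,Z_n$ centralise one another, then they lie in $Q_m\cap\cdots\cap Q_n$.}
\end{equation}
For $m\leq n$, put
\[
J_{m,n}=\langle A\mid A\in\A_m\cap\cdots\cap\A_n\rangle\leq Q_m\cap\cdots\cap Q_n.
\]
The next lemma is the main step.

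\begin{lemma}\label{carry}
If $Z_m,\ldots,Z_n$ centralise one another, then $J_{m,n}$ induces $S_{n+1}(n)$ on $Z_{n+1}$ and $S_{m-1}(m)$ on $Z_{m-1}$.
\end{lemma}

\begin{proof}
Since the walk can be reversed, it is enough to prove the first assertion. We use induction on $n-m$; the case $n=m$ is Lemma~\ref{structure}(d). Suppose that $n>m$ and that the assertion fails. By Lemmas~\ref{replace} and~\ref{structure}(c), $J_{m,n}$ centralises a factor $W$ of $Z_{n+1}$.

Let $A\in\A_m\cap\cdots\cap\A_{n-1}$. By Lemma~\ref{replace} and~\eqref{eq:commute}, $A^*=(A\cap Q_n)Z_n$ belongs to $\A_m\cap\cdots\cap\A_n$. So $A^*$ centralises $W$, and Lemma~\ref{replace}, now applied to $A^*$, gives
\[
W\leq A^*\leq AZ_n.
\]
As $AZ_n/Z_n$ is abelian, $A$ normalises $WZ_n$. Hence $J_{m,n-1}$ normalises $WZ_n$. So does $J_{n+1}$, because it centralises $W$. These two groups induce $S_n(n-1)$ and $S_n(n+1)$ on $Z_n$, by induction and by Lemma~\ref{structure}(d). By~\eqref{eq:opp}, they generate a group $H$ with $G_{v_n}=HG_{v_nv_{n+1}}$.

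The normal closure of $WZ_n$ in $G_{v_n}$ is therefore generated by its conjugates under $G_{v_nv_{n+1}}$. By Lemma~\ref{structure}(a), it is $Z_{n+1}Z_n$. Reversing the arc, we see that $Z_{n+1}Z_n$ is also normal in $G_{v_{n+1}}$. This contradicts the Hauptlemma.
\end{proof}

The groups $Z_i$ cannot all centralise one another. If they did, Lemma~\ref{carry} would give $Q_0\cap\cdots\cap Q_n\nleq Q_{n+1}$ for every $n\geq0$, although $Q_0$ is finite. Let $b$ be the least positive integer such that $[Z_i,Z_{i+b}]\neq1$ for some $i$, and renumber the walk so that $i=0$. By~\eqref{eq:commute}, $Z_0\leq Q_{b-1}\leq G_{v_b}$ and $Z_b\leq Q_1\leq G_{v_0}$. Thus
\[
1\neq M:=[Z_0,Z_b]\leq Z_0\cap Z_b.
\]

\begin{lemma}\label{bound}
For $0<i<b$, the group $\C_{G_{v_i}}(M)$ is transitive on $\Gamma(v_i)$. Consequently $b\leq2$.
\end{lemma}

\begin{proof}
The groups $J_{0,i-1}\leq Q_0$ and $J_{i+1,b}\leq Q_b$ centralise $Z_0\cap Z_b$. By Lemma~\ref{carry}, they induce $S_i(i-1)$ and $S_i(i+1)$ on $Z_i$, so the first assertion follows from~\eqref{eq:opp}. If $b\geq3$, then the Hauptlemma for the arc $(v_1,v_2)$ gives $M=1$, a contradiction.
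\end{proof}

\begin{lemma}\label{two}
If $p=2$, then $b=1$.
\end{lemma}

\begin{proof}
Suppose that $p=2$ and $b=2$. Then $Z_0\leq Q_1$, so for every vertex $v$ the normal subgroup $D_v=\langle Z_u\mid u\in\Gamma(v)\rangle$ of $G_v$ lies in $Q_v$. Write $D_1$ for $D_{v_1}$.

\begin{claim}\label{full}
For every arc $(u,v)$, the group $D_v$ induces $S_u(v)$ on $Z_u$.
\end{claim}

\noindent Let $w\in\Gamma(v)$. The subgroups $Z_u$ and $Z_w$ of $Q_v$ act on each other, so Lemma~\ref{linear}(a) gives both $|Z_u:\C_{Z_u}(Z_w)|\geq|Z_w:\C_{Z_w}(Z_u)|$ and the reverse inequality. By the case of equality in that lemma, $Z_w$ induces on $Z_u$ a group generated by transvections. Hence so does $D_v$. The group induced by $D_v$ is $G_{uv}$-invariant, and it is non-trivial because $[Z_0,Z_2]\neq1$. Now apply Lemma~\ref{structure}(c).~$_\blacksquare$

\begin{claim}\label{frattini}
For every arc $(u,v)$, we have $\Phi(D_u)\cap\Phi(D_v)=1$.
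\end{claim}

\noindent As $Z_2$ induces on $Z_0$ a non-trivial group generated by transvections, $M$ is a non-trivial product of subgroups $[W,D_1]$, with $W$ a factor of $Z_0$. By Lemma~\ref{structure}(a), the conjugates of $M$ under $G_{v_0v_1}$ generate $[Z_0,D_1]$. Since $G_{v_1}=\C_{G_{v_1}}(M)G_{v_0v_1}$ by Lemma~\ref{bound}, it follows that $[Z_0,D_1]\unlhd G_{v_1}$. Thus $[Z_w,D_v]$ is the same subgroup for all $w\in\Gamma(v)$, and so it is the derived subgroup of $D_v$. This equals $\Phi(D_v)$, because $D_v$ is generated by involutions. Hence $\Phi(D_v)\leq Z_w$ for all $w\in\Gamma(v)$, and $L_v$ centralises $\Phi(D_v)$. Likewise $L_u$ centralises $\Phi(D_u)$, and the Hauptlemma proves the claim.~$_\blacksquare$

\smallskip

Any two involutions of $\SL_2(2)$ are interchanged by the third. So some involution $t\in K_{v_1}$ conjugates $S_1(0)$ to $S_1(2)$. By Lemma~\ref{structure}(b), $v_0^t=v_2$ and $t\in S_{v_1}(w)$ for some $w\in\Gamma(v_1)$. By Claim~\ref{full}, $t$ is induced by an element $x\in D_w$.

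Choose $z\in Z_0$ whose component in each factor of $Z_0$ is moved by $S_0(1)$. Only the identity of $S_0(1)$ fixes $z$, so Claim~\ref{full} and conjugation by $x$ give
\[
\C_{D_1}(z)=\C_{D_1}(Z_0),\qquad \C_{D_1}(z^x)=\C_{D_1}(Z_2).
\]
The groups $D_1$ and $D_w$ normalise each other, so $zz^x=[z,x]\in D_1\cap D_w$. As $z$ and $z^x$ are involutions,
\[
[z,z^x]=(zz^x)^2\in\Phi(D_1)\cap\Phi(D_w)=1.
\]
Thus $z^x$ centralises $z$, and hence $Z_0$. In turn $Z_0$ centralises $z^x$, and hence $Z_2$. This contradicts $M\neq1$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
We may assume that $G_{uv}^{[1]}\neq1$, so that Hypothesis~\ref{hyp} holds by the Thompson--Wielandt theorem. Lemma~\ref{structure} gives $\{p,r\}=\{2,3\}$, which settles the case $r\geq5$. By Lemmas~\ref{bound} and~\ref{two}, we have $b\leq2$ if $r=2$ and $b=1$ if $r=3$. It remains to show that $G_{uv}^{[b+1]}=1$.

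Put $w=v_b$. The vertices $v_0$ and $v_1$ are at distance at most $b$ from $w$, so
\[
G_w^{[b+1]}\leq G_{v_0v_1}^{[1]}\leq Q_0.
\]
Hence $Z_0$ lies in the normal subgroup $\C_{G_w}(G_w^{[b+1]})$ of $G_w$. Since $Z_0\leq Q_{b-1}$ and $[Z_0,Z_b]\neq1$, we have $Z_0\nleq G_w^{[1]}$ by~\eqref{eq:kernel}. So $\C_{G_w}(G_w^{[b+1]})$ is transitive on $\Gamma(w)$. By vertex-transitivity the same holds with $u$ or $v$ in place of $w$, and the Hauptlemma gives $G_{uv}^{[b+1]}=1$. Finally, $G_v^{[4]}\leq G_{uv}^{[3]}=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vanBon} J.~van Bon, Thompson--Wielandt-like theorems revisited, \textit{Bull. London Math. Soc.} \textbf{35} (2003), 30--36.

\bibitem{CGT} D.~Bundy, N.~Hebbinghaus, B.~Stellmacher, The local $C(G,T)$ theorem, \textit{J. Algebra} \textbf{300} (2006), 741--789.

\bibitem{GM} M.~Giudici, L.~Morgan, On locally semiprimitive graphs and a theorem of Weiss, \textit{J. Algebra} \textbf{427} (2015), 104--117; arXiv:1405.1232.

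\bibitem{Glauberman} G.~Glauberman, Failure of factorization in $p$-solvable groups, \textit{Quart. J. Math. Oxford} (2) \textbf{24} (1973), 71--77.

\bibitem{Goldschmidt} D.~M.~Goldschmidt, Automorphisms of trivalent graphs, \textit{Ann. of Math.} (2) \textbf{111} (1980), 377--406.

\bibitem{KS} H.~Kurzweil, B.~Stellmacher, \textit{The Theory of Finite Groups. An Introduction}, Universitext, Springer, New York, 2004.

\bibitem{Spiga} P.~Spiga, An application of the Local $C(G,T)$ Theorem to a conjecture of Weiss, \textit{Bull. London Math. Soc.} \textbf{48} (2016), 12--18; arXiv:1509.04862.

\bibitem{Stellmacher} B.~Stellmacher, Pushing up, \textit{Arch. Math.} \textbf{46} (1986), 8--17.

\bibitem{Trofimov} V.~I.~Trofimov, On the Weiss conjecture.~I, \textit{Trudy Inst. Mat. Mekh. UrO RAN} \textbf{28} (2022).

\bibitem{Weiss} R.~Weiss, An application of $p$-factorization methods to symmetric graphs, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{85} (1979), 43--48.

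\bibitem{WeissConj} R.~Weiss, $s$-transitive graphs, in \textit{Algebraic Methods in Graph Theory (Szeged, 1978)}, Colloq. Math. Soc. J\'anos Bolyai \textbf{25}, North-Holland, Amsterdam, 1981, 827--847.

\end{thebibliography}

\end{document}
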